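\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\def \rr {\mathbb{R}}
\def \rn {\mathbb{R}^n}
\def \rnm {\mathbb{R}^n_-}
\def \crit {2^{\star}}
\def \huno {H_0^1(\Omega)}
\def \Ob {\overline{\Omega}}
\def \dm {D_0^{1,2}(\rnm)}

\begin{document}

\title[Compactness for Emden-Fowler equations]{A short proof of compactness for critical Emden-Fowler equations with a boundary singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ghoussoub-Robert compactness theorem for solutions of bounded energy to $-\Delta u+au=|x|^{-s}|u|^{q-2}u$, where $q$ ranges up to the critical Hardy-Sobolev exponent and $0$ lies on the boundary of the domain. We treat all dimensions $n\geq 3$ and both parts of the theorem: solutions of any sign when the principal curvatures at $0$ are non-positive and not all zero, and nonnegative solutions when the mean curvature at $0$ is negative. The proof needs no decomposition into bubbles and no Green's function. It uses a single blow-up scale, and the decay away from that scale comes from one test function and Hardy's inequality. The potentials only have to be bounded.
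\end{abstract}
\maketitle

\section{Introduction and statement of the theorem}

Let $\Omega\subset\rn$, $n\geq 3$, be a smooth bounded domain with $0\in\partial\Omega$. Fix $s\in(0,2)$ and put $\crit=\frac{2(n-s)}{n-2}$. We study the compactness of the set of solutions to
\begin{equation}\label{eq:main}
-\Delta u+au=\frac{|u|^{q-2}u}{|x|^s}\quad\hbox{in }{\mathcal D}'(\Omega),\qquad u\in\huno,
\end{equation}
where $\Delta=\sum_i\partial_{ii}$ and $2<q\leq\crit$. The embedding of $\huno$ into $L^{\crit}(\Omega;|x|^{-s}dx)$ is not compact, so solutions may concentrate at $0$ when $q$ approaches $\crit$. Whether they do depends on the curvature of $\partial\Omega$ at that point. Our sign convention gives a ball positive curvatures. The relevant background is the following.

1) Ghoussoub and Kang \cite{gk} found that negative principal curvatures at $0$ produce extremals for the Hardy-Sobolev inequality when $n\geq 4$. Ghoussoub and Robert \cite{gr} then proved a compactness theorem valid at all energy levels and for all $n\geq 3$. By variational arguments, they deduced from it that extremals exist when the mean curvature at $0$ is negative. They also obtained infinitely many solutions for $q=\crit$ when $-\Delta+a$ is coercive and the principal curvatures at $0$ are non-positive and not all zero.

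2) Their proof constructs all the blow-up scales by induction. It then establishes sharp pointwise bounds for the solutions and their gradients across these scales, by means of barriers and boundary estimates for the Green's function, and ends with a Pohozaev identity. Ghoussoub, Mazumdar and Robert \cite{gmr} carried this scheme over to operators with a Hardy potential.

3) Another approach, due to Devillanova and Solimini \cite{ds}, combines a decomposition into bubbles with integral estimates near the least concentrated one. Yan and Yang \cite{yy} and Wang and Xiang \cite{wx} applied it to boundary singularities, allowing a second critical term. For the Laplacian, their results assume $n\geq 7$ and a sign condition on $a(0)$.

\smallskip
Our purpose is to give a direct proof of the compactness theorem, in the following form.

\begin{thm}\label{th:cpct}
Let $\Omega$ and $s$ be as above. Let $q_k\in(2,\crit]$, let $(a_k)$ be bounded in $L^\infty(\Omega)$, and let $(u_k)$ be a bounded sequence in $\huno$ such that $u_k$ solves \eqref{eq:main} with $(a,q)=(a_k,q_k)$. Suppose that one of the following holds:

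1) the principal curvatures of $\partial\Omega$ at $0$ are non-positive and not all zero;

2) the mean curvature of $\partial\Omega$ at $0$ is negative, and $u_k\geq 0$ for all $k$.

\noindent Then each $u_k$ belongs to $C^1(\Ob)$, and a subsequence converges in $C^1(\Ob)$ to some $u_0\in\huno$.
\end{thm}

This contains the main result of \cite{gr} (Theorem 1.3 there), in which it is also assumed that the potentials converge in $C^1$ and that the exponents tend to $\crit$.

The proof rests on three observations. First, the equation is subcritical on every annulus centered at $0$, so the energy bound alone gives $|\nabla u_k|\leq C|x|^{-n/2}$. Second, let $\mu_k$ be the largest scale at which $u_k$ concentrates. The curvature term in the Pohozaev identity has order $\mu_k$, and by the gradient bound the region $|x|\leq\delta\mu_k$ contributes at most $C\delta\mu_k$ to it. The smaller scales therefore never have to be identified. Third, outside the scale $\mu_k$ it is enough to improve the gradient bound by a factor $(\mu_k/|x|)^\beta$ with some $\beta>1$. An energy estimate of a few lines provides every $\beta<n/2$. The same estimate gives the $C^1$ bound at the origin when there is no concentration.

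Several ingredients come from earlier work. Applying the Pohozaev identity on a ball of radius comparable to $\sqrt{\mu_k}$ is an idea from \cite{ds,gr}, and the curvature integral that results is the one found in \cite{gr}. Our energy estimate is an instance of Agmon's method \cite{agmon}, and the Hardy inequality that it uses is known, see \cite{fall}. Tang and Lv \cite{tl} recently combined a weighted energy estimate with a localized Pohozaev inequality to prove nonexistence for a related equation with an absorption term. They also use subcriticality away from $0$ to get local regularity. The symmetry needed in case 2) appears in \cite{gr}, and we reprove it with the integral form of the moving plane method used by Terracini \cite{terracini}. Beyond the Hardy and Sobolev inequalities, the only results that we quote belong to classical linear elliptic theory.

Sections \ref{sec:basic} and \ref{sec:neck} contain two estimates for a single solution. In Section \ref{sec:scale} we select the blow-up scale, and in Section \ref{sec:poho} we prove Theorem \ref{th:cpct}. The Appendix proves the two facts that we need about the limit equation.

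\section{Basic facts and an estimate on annuli}\label{sec:basic}

We write $m=\frac{n-2}{2}$, so that $m\crit=n-s$ and $m(\crit-2)=2-s$. We let $B_r=\{|x|<r\}$, $A_t=\{1/t<|x|<t\}$ and $\rnm=\{x_1<0\}$. The space $\dm$ is the completion of $C_c^\infty(\rnm)$ for the norm $\Vert\nabla z\Vert_2$. The Hardy and Sobolev inequalities bound $\Vert z/|x|\Vert_2$ and $\Vert z\Vert_{2n/(n-2)}$ by $C\Vert\nabla z\Vert_2$, and by H\"older's inequality they give
\begin{equation}\label{ineq:hs}
\Big(\int\frac{|z|^{\crit}}{|x|^s}\,dx\Big)^{2/\crit}\leq C\int|\nabla z|^2\,dx
\end{equation}
on $\huno$ and on $\dm$. In particular, \eqref{eq:main} can be tested with any function in $\huno$.

Let $\alpha_2,\dots,\alpha_n$ be the principal curvatures at $0$, and write $x=(x_1,x')$. After a rotation, $\Omega$ is given near $0$ by $x_1<\varphi_0(x')$, where $\varphi_0$ is smooth and
\begin{equation}\label{eq:graph}
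\varphi_0(x')=-\frac12\sum_{i=2}^n\alpha_ix_i^2+O(|x'|^3).
\end{equation}
The chart $\varphi(x)=(x_1+\varphi_0(x'),x')$ maps $\rnm$ onto $\Omega$ near $0$, and $D\varphi(0)=\mathrm{Id}$.

For $z\in C_c^\infty(\rnm)$ we have $\int|\nabla z|^2\,dx\geq\frac{n^2}{4}\int z^2|x|^{-2}\,dx$. Indeed, in polar coordinates the radial derivative contributes the Hardy constant $m^2$, the angular derivatives contribute the first Dirichlet eigenvalue $n-1$ of the hemisphere, and $m^2+n-1=n^2/4$. Changing variables by $\varphi$, we find that for every $\gamma<n/2$ there is $\rho_\gamma>0$ such that
\begin{equation}\label{ineq:hardy}
\gamma\,\big\Vert z/|x|\big\Vert_2\leq\Vert\nabla z\Vert_2\quad\hbox{for all }z\in\huno\hbox{ vanishing outside }B_{\rho_\gamma}.
\end{equation}

In this section and the next, $u$ is a solution of \eqref{eq:main} with
$$2<q\leq\crit,\qquad\Vert a\Vert_\infty\leq\Lambda,\qquad\Vert\nabla u\Vert_2\leq\Lambda.$$
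Constants depend only on $\Omega$, $s$, $\Lambda$ and the exponent $\beta$ introduced below. We write the equation as $-\Delta u=Vu$, with $V=|x|^{-s}|u|^{q-2}-a$. Since $|u|^{q-2}\leq 1+|u|^{\crit-2}$,
\begin{equation}\label{ineq:V}
|x|^2|V|\leq\Lambda|x|^2+|x|^{2-s}|u|^{q-2}\leq C|x|^{2-s}+\big(|x|^m|u|\big)^{\crit-2}.
\end{equation}
Finally, we set $u^r(x)=r^mu(rx)$ and
$$[u](x)=|x|^m|u(x)|+|x|^{m+1}|\nabla u(x)|,\qquad N_u(r)=\Big(\int_{\Omega\cap rA_4}\frac{u^2}{|y|^2}\,dy\Big)^{1/2}.$$
By Hardy's inequality, $N_u(r)\leq C$, and $N_z(r)\to 0$ as $r\to 0$ for each fixed $z\in\huno$.

\begin{lem}\label{lem:annuli}
For all $p<\infty$, the function $u$ is of class $W^{2,p}$ up to the boundary away from $0$. For $0<r\leq\operatorname{diam}\Omega$, the norm of $u^r$ in $C^{1,1/2}(A_2\cap r^{-1}\Ob)$ is at most $CN_u(r)$. In particular,
\begin{equation}\label{ineq:annuli}
[u](x)\leq CN_u(|x|)\leq C\quad\hbox{for all }x\in\Ob\setminus\{0\}.
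\end{equation}
\end{lem}

\begin{proof}
The function $v=u^r$ solves $-\Delta v=Wv$ in $r^{-1}\Omega$, where $W(x)=r^2V(rx)$. Extend $v$ and $W$ by zero. By \eqref{ineq:V}, $|W|\leq C(1+|v|^{\crit-2})$ on $A_4$. Since $\Vert v\Vert_{2n/(n-2)}=\Vert u\Vert_{2n/(n-2)}\leq C$, we get
$$\Vert W\Vert_{L^t(A_4)}\leq C\quad\hbox{with}\quad t=\frac{n}{2-s}>\frac n2.$$
By Kato's inequality and the Dirichlet condition, $-\Delta|v|\leq|W||v|$ weakly in $A_4$. The De Giorgi-Moser estimate for subsolutions with a potential in $L^t$, $t>n/2$ \cite[Theorem 4.1]{hl}, yields
$$\sup_{A_3}|v|\leq C\Vert v\Vert_{L^2(A_4)}\leq CN_u(r)\leq C.$$
Hence $|W|\leq C$ and $|\Delta v|\leq CN_u(r)$ on $A_3\cap r^{-1}\Omega$. The lemma now follows from the interior and boundary $W^{2,p}$ estimates \cite[Chapter 9]{gt} and Morrey's embedding. The constants do not depend on $r$, because the domains $r^{-1}\Omega$ have uniformly smooth boundaries.
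\end{proof}

\section{A decay estimate between two scales}\label{sec:neck}

The bound \eqref{ineq:annuli} improves inside any long annulus on which $|x|^m|u|$ is small. Nothing beyond the energy bound is assumed on either side of this annulus.

\begin{prop}\label{prop:neck}
Let $0<\beta<n/2$. There exist $\eta,C>0$ with the following property. If $0<\mu<\rho\leq\eta$ and $|x|^m|u(x)|\leq\eta$ for all $x\in\Omega$ with $\mu<|x|<\rho$, then
\begin{equation}\label{ineq:neck}
[u](x)\leq C\max\Big\{\frac{\mu}{|x|},\frac{|x|}{\rho}\Big\}^{\beta}\quad\hbox{for all }x\in\Ob\setminus\{0\}.
\end{equation}
\end{prop}

\begin{proof}
Fix $\tau>0$ such that $\gamma:=\beta+2\tau<n/2$. By \eqref{ineq:V}, we can choose $\eta<\rho_\gamma$ so small that the hypothesis forces $|x|^2|V|\leq\tau^2$ for $\mu<|x|<\rho$. Let
$$w(x)=\min\Big\{\frac{|x|}{\mu},\frac{\rho}{|x|}\Big\}^{\beta},\qquad\psi=(w-1)^+.$$
The function $\psi$ is Lipschitz, vanishes unless $\mu<|x|<\rho$, and satisfies $|\nabla\psi|\leq\beta(\psi+1)/|x|$. Testing $-\Delta u=Vu$ with $\psi^2u$ gives
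$$\int_\Omega|\nabla(\psi u)|^2\,dx=\int_\Omega\big(|\nabla\psi|^2+V\psi^2\big)u^2\,dx\leq\int_\Omega\big((\beta+\tau)\psi+\beta\big)^2\frac{u^2}{|x|^2}\,dx.$$
By \eqref{ineq:hardy} and the triangle inequality,
$$(\beta+2\tau)\big\Vert\psi u/|x|\big\Vert_2\leq(\beta+\tau)\big\Vert\psi u/|x|\big\Vert_2+\beta\big\Vert u/|x|\big\Vert_2.$$
Thus $\Vert\psi u/|x|\Vert_2\leq C$, and $\Vert wu/|x|\Vert_2\leq C$ because $w\leq\psi+1$. Since $w(y)\geq 4^{-\beta}w(x)$ for $|x|/4<|y|<4|x|$, we obtain $N_u(|x|)\leq C/w(x)$. Together with \eqref{ineq:annuli}, this is \eqref{ineq:neck}.
\end{proof}

\section{Construction of the largest blow-up scale}\label{sec:scale}

From here on, $(u_k)$, $(a_k)$ and $(q_k)$ are as in Theorem \ref{th:cpct}, and constants are independent of $k$. The curvature conditions are not used until the end of Section \ref{sec:poho}. Since $n\geq 3$ and $s<2$, we can fix $\beta$ with
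\begin{equation}\label{def:beta}
\max\{1,\,m,\,m+s-1\}<\beta<m+1=\frac n2.
\end{equation}

\begin{prop}\label{prop:scale}
After passing to a subsequence, either $(u_k)$ is bounded in $W^{2,p}(\Omega)$ for some $p>n$, or there are $\rho>0$ and positive numbers $\mu_k\to 0$ with the following two properties.

\smallskip\noindent{\bf (A1)} For all $x\in\Ob$ with $0<|x|\leq r_k:=\sqrt{\rho\mu_k}$,
$$[u_k](x)\leq C\min\{1,\mu_k/|x|\}^\beta.$$

\noindent{\bf (A2)} The functions $U_k(x)=\mu_k^mu_k(\varphi(\mu_kx))$ converge in $C^1_{loc}(\overline{\rnm}\setminus\{0\})$ to some $U\in\dm\setminus\{0\}$, and there is $\kappa>0$ such that
\begin{equation}\label{eq:limit}
-\Delta U=\kappa\frac{|U|^{\crit-2}U}{|x|^s}\quad\hbox{in }\rnm.
\end{equation}
\end{prop}

\noindent We divide the proof into three steps, with $\eta$ given by Proposition \ref{prop:neck}.

\medskip\noindent{\bf Step \ref{sec:scale}.1: The case of no concentration.} By Lemma \ref{lem:annuli}, we may assume that $u_k\to u_0$ weakly in $\huno$ and locally uniformly in $\Ob\setminus\{0\}$. Passing to the limit in \eqref{ineq:annuli} gives $|x|^m|u_0(x)|\leq CN_{u_0}(|x|)$, which tends to $0$ with $x$. Fix $\rho\in(0,\eta]$ such that $|x|^m|u_0(x)|\leq\eta/2$ for $0<|x|\leq\rho$, and let
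$$K_k=\{x\in\Ob:\ 0<|x|\leq\rho,\ |x|^m|u_k(x)|\geq\eta\}.$$
Suppose that $K_k$ is empty along a subsequence. Then Proposition \ref{prop:neck} applies with every $\mu\in(0,\rho)$, and letting $\mu\to 0$ gives $|u_k|\leq C|x|^{\beta-m}\leq C$ in $\Omega$. By the equation,
$$|\Delta u_k|\leq C|x|^{-s}|u_k|\leq C|x|^{\beta-m-s}.$$
Since $\beta-m-s>-1$, the right-hand side is in $L^p(\Omega)$ for some $p>n$. By the global $W^{2,p}$ estimate, the subsequence is bounded in $W^{2,p}(\Omega)$.

\medskip\noindent{\bf Step \ref{sec:scale}.2: Proof of (A1).} We may now assume that no $K_k$ is empty. Choose $x_k\in K_k$ of largest norm, and set $\mu_k=|x_k|$. The choice of $\rho$ and the locally uniform convergence of $u_k$ imply that $\mu_k\to 0$. By maximality, $|x|^m|u_k(x)|<\eta$ for $\mu_k<|x|<\rho$, so \eqref{ineq:neck} holds with $\mu=\mu_k$. For $|x|\leq r_k$, the maximum in \eqref{ineq:neck} equals $\mu_k/|x|$. With \eqref{ineq:annuli}, this proves (A1).

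\medskip\noindent{\bf Step \ref{sec:scale}.3: Proof of (A2).} Put $v_k(x)=\mu_k^mu_k(\mu_kx)$. Then $U_k=v_k\circ\Phi_k$, where $\Phi_k(x)=\varphi(\mu_kx)/\mu_k$ tends to the identity in $C^2_{loc}(\rn)$. We apply Lemma \ref{lem:annuli} with $r=t\mu_k$, for each fixed $t>0$. By Ascoli's theorem, a subsequence of $(U_k)$ converges in $C^1_{loc}(\overline{\rnm}\setminus\{0\})$ to a function $U$ that vanishes on $\partial\rnm\setminus\{0\}$. Writing $x_k=\varphi(\mu_ky_k)$, we have $|y_k|\to 1$ and $|U_k(y_k)|\geq\eta$, so $U\not\equiv 0$. By scale invariance and Fatou's lemma, $\nabla U$ and $U/|x|$ are in $L^2(\rnm)$. Cutting off near $0$ and near infinity then shows that $U\in\dm$.

The rescaled equation is
$$-\Delta v_k+\mu_k^2a_k(\mu_kx)v_k=\kappa_k\frac{|v_k|^{q_k-2}v_k}{|x|^s},\qquad\kappa_k=\mu_k^{m(\crit-q_k)},$$
and $v_k\to U$ locally uniformly in $\rnm$. We may assume that $\kappa_k\to\kappa\in[0,1]$. If $\kappa$ were $0$, then $U$ would be a harmonic function in $\dm$, hence zero. So $\kappa>0$. As $\mu_k\to 0$, this forces $q_k\to\crit$, and \eqref{eq:limit} follows.\hfill$\Box$

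\section{Pohozaev inequality and proof of the theorem}\label{sec:poho}

Concentration imposes the following constraint on the curvatures. We write $y=(y_2,\dots,y_n)$ for a point of $\rr^{n-1}$.

\begin{prop}\label{prop:poho}
Assume that (A1) and (A2) hold. Then the integrals
$$M_i=\int_{\rr^{n-1}}y_i^2\,|\nabla U(0,y)|^2\,dy,\qquad i=2,\dots,n,$$
are finite, and $\sum_{i=2}^n\alpha_iM_i\geq 0$.
\end{prop}

\noindent The first two steps below prove this, and the third concludes. Put $h(t)=\min\{1,t^{-2\beta}\}$, so that (A1) reads $[u_k](x)^2\leq Ch(|x|/\mu_k)$.

\medskip\noindent{\bf Step \ref{sec:poho}.1: The Pohozaev inequality.} Let $\nu$ be the outer unit normal to $\partial\Omega$. We claim that
\begin{equation}\label{ineq:poho}
\int_{\partial\Omega\cap B_{r_k}}(x\cdot\nu)|\nabla u_k|^2\,d\sigma\geq-C\big(\mu_k^\beta+\mu_k^2\big).
\end{equation}
We drop the index $k$ from $u_k$, $a_k$, $q_k$, and consider the vector field
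$$P=(x\cdot\nabla u+mu)\nabla u-\frac{|\nabla u|^2}{2}\,x+\frac{|u|^q}{q|x|^s}\,x.$$
By \eqref{eq:main},
$$\operatorname{div}P=\Big(\frac{n-s}{q}-m\Big)\frac{|u|^q}{|x|^s}+au\,(x\cdot\nabla u+mu).$$
The first term is nonnegative because $q\leq\crit$. Hence $\operatorname{div}P\geq-C|x|^{2-n}[u]^2$.

Let $G=\Omega\cap\{\delta<|x|<r_k\}$ with $0<\delta<r_k$. For $k$ large, $G$ has Lipschitz boundary, and $P\in W^{1,2}(G)\cap C^0(\overline G)$ by Lemma \ref{lem:annuli}. Thus the divergence theorem applies. By (A1), and since $\beta>1$,
$$\int_G\operatorname{div}P\,dx\geq-C\mu_k^2\int_0^\infty t\,h(t)\,dt\geq-C\mu_k^2.$$
On $\partial\Omega\setminus\{0\}$ we have $u=0$ and $\nabla u=(\partial_\nu u)\nu$, so $P\cdot\nu=\frac12(x\cdot\nu)|\nabla u|^2$. This is $O(|x|^{2-n})$ by \eqref{ineq:annuli} and the bound $|x\cdot\nu|\leq C|x|^2$, so it is integrable on $\partial\Omega$.

It remains to estimate the two spherical parts of $\partial G$. By \eqref{ineq:V} and \eqref{ineq:annuli}, $|x|^{2-s}|u|^{q-2}\leq C$, and therefore $|P|\leq C|x|^{1-n}[u]^2$. By (A1), the flux through $\Omega\cap\partial B_{r_k}$ is $O((\mu_k/r_k)^{2\beta})=O(\mu_k^\beta)$. By \eqref{ineq:annuli}, the flux through $\Omega\cap\partial B_\delta$ is $O(N_u(\delta)^2)$, which tends to $0$ as $\delta\to 0$ with $k$ fixed. This proves \eqref{ineq:poho}.

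\medskip\noindent{\bf Step \ref{sec:poho}.2: Passage to the limit.} On the graph $x_1=\varphi_0(x')$, we have by \eqref{eq:graph}
$$(x\cdot\nu)\,d\sigma=\big(\varphi_0-x'\cdot\nabla\varphi_0\big)\,dx'=\Big(\frac12\sum_{i=2}^n\alpha_ix_i^2+O(|x'|^3)\Big)\,dx'.$$
We substitute $x'=\mu_ky$ in \eqref{ineq:poho} and divide by $\mu_k$. This gives
\begin{equation}\label{ineq:rescaled}
\int_{\rr^{n-1}}\Big(\frac12\sum_{i=2}^n\alpha_iy_i^2+O(\mu_k|y|^3)\Big)g_k(y)\,dy\geq-C\big(\mu_k^{\beta-1}+\mu_k\big),
\end{equation}
where $g_k(y)=\mu_k^n|\nabla u_k|^2(\varphi(0,\mu_ky))$ if $|\varphi(0,\mu_ky)|<r_k$, and $g_k(y)=0$ otherwise. Since $r_k/\mu_k\to\infty$, (A2) gives $g_k(y)\to|\nabla U(0,y)|^2$ for $y\neq 0$. Since $|\varphi(0,\mu_ky)|\geq\mu_k|y|$, we have $\mu_k|y|\leq r_k$ wherever $g_k\neq 0$, and (A1) gives $g_k(y)\leq C|y|^{-n}h(|y|)$.

The integrands in \eqref{ineq:rescaled} and in $M_i$ are therefore bounded by $C|y|^{2-n}h(|y|)$. This function is integrable on $\rr^{n-1}$, because $\int_0^\infty h(t)\,dt<\infty$. As $\beta>1$, dominated convergence in \eqref{ineq:rescaled} proves Proposition \ref{prop:poho}.\hfill$\Box$

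\medskip\noindent{\bf Step \ref{sec:poho}.3: Proof of Theorem \ref{th:cpct}.} Suppose that the second alternative of Proposition \ref{prop:scale} occurs. By Proposition \ref{prop:limit}(i) below, all the $M_i$ are positive. In case 1), this gives $\sum\alpha_iM_i<0$. In case 2) we have $U\geq 0$, so the $M_i$ are all equal by Proposition \ref{prop:limit}(ii), and $\sum\alpha_iM_i=M_2\sum\alpha_i<0$. Both conclusions contradict Proposition \ref{prop:poho}.

Hence a subsequence of $(u_k)$ is bounded in $W^{2,p}(\Omega)$ for some $p>n$, and this space embeds compactly into $C^1(\Ob)$. Applied to a constant sequence, the same conclusion shows that each $u_k$ belongs to $C^1(\Ob)$.\hfill$\Box$

\section{Appendix: Two properties of the solutions to the limit equation}\label{sec:app}

\begin{prop}\label{prop:limit}
Let $U\in\dm\cap C^1(\overline{\rnm}\setminus\{0\})$ be a nonzero solution of \eqref{eq:limit} with $\kappa>0$.

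(i) There is a nonempty open subset of $\partial\rnm\setminus\{0\}$ on which $\nabla U\neq 0$.

(ii) If $U\geq 0$, then $U(x_1,x')$ depends only on $x_1$ and $|x'|$.
\end{prop}

\noindent{\bf Step \ref{sec:app}.1: Proof of (i).} We use the classical unique continuation theorem \cite{aronszajn}: if $v\in H^1_{loc}$ solves $-\Delta v=Wv$ in a connected open set, with $W\in L^\infty_{loc}$, and if $v$ vanishes on a nonempty open subset, then $v\equiv 0$.

If (i) fails, then by continuity both $U$ and $\nabla U$ vanish on $\partial\rnm\setminus\{0\}$. The extension of $U$ by zero is then a $C^1$ weak solution of $-\Delta U=WU$ in $\rn\setminus\{0\}$, where $W=\kappa|x|^{-s}|U|^{\crit-2}$ is locally bounded. It vanishes for $x_1>0$, so $U\equiv 0$, which is excluded.

\medskip\noindent{\bf Step \ref{sec:app}.2: Proof of (ii).} By interior regularity and the strong maximum principle, $U$ is $C^2$ and positive in $\rnm$. Fix a unit vector $e\in\partial\rnm$. For $\lambda\geq 0$, put
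$$x^\lambda=x+2(\lambda-x\cdot e)e,\qquad U_\lambda(x)=U(x^\lambda),\qquad\Sigma_\lambda=\{x\in\rnm:\ x\cdot e>\lambda\},$$
$$D_\lambda=\{x\in\Sigma_\lambda:\ U(x)>U_\lambda(x)\},\qquad J(\lambda)=\int_{D_\lambda}\frac{U^{\crit}}{|x|^s}\,dx.$$
Let $\lambda>0$. In $\Sigma_\lambda$ we have $|x^\lambda|<|x|$, and so
\begin{equation}\label{ineq:planes}
-\Delta(U-U_\lambda)<\kappa|x|^{-s}\big(U^{\crit-1}-U_\lambda^{\crit-1}\big).
\end{equation}
Let $z=(U-U_\lambda)^+$ in $\Sigma_\lambda$ and $z=0$ elsewhere. Since $U=U_\lambda$ on $\{x\cdot e=\lambda\}$, we have $z\in\dm$. We test the equations of $U$ and $U_\lambda$ with $z$. By \eqref{ineq:planes}, the mean value theorem, H\"older's inequality and \eqref{ineq:hs},
$$\int|\nabla z|^2\,dx\leq\kappa(\crit-1)\int_{D_\lambda}\frac{U^{\crit-2}z^2}{|x|^s}\,dx\leq CJ(\lambda)^{1-2/\crit}\int|\nabla z|^2\,dx.$$
Thus there is $c>0$, independent of $\lambda$, such that $D_\lambda=\emptyset$ whenever $J(\lambda)<c$.

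Let $I=\{\lambda>0:\ D_\lambda=\emptyset\}$. This set is closed in $(0,\infty)$ by continuity of $U$, and it is nonempty because $J(\lambda)\to 0$ as $\lambda\to\infty$. To see that it is open, let $\lambda_0\in I$. By \eqref{ineq:planes}, the nonnegative function $U_{\lambda_0}-U$ is strictly superharmonic in $\Sigma_{\lambda_0}$, hence positive there. Each $x\in\rnm$ with $x\cdot e\neq\lambda_0$ therefore lies outside $D_\lambda$ for $\lambda$ close enough to $\lambda_0$. By dominated convergence, $J(\lambda)\to 0$ as $\lambda\to\lambda_0$, so $I$ contains a neighborhood of $\lambda_0$.

It follows that $I=(0,\infty)$, and letting $\lambda\to 0$ gives $U\leq U_0$ in $\Sigma_0$. Replacing $e$ by $-e$ gives the reverse inequality. So $U$ is invariant under the reflection in $e^\perp$ for every unit vector $e\in\partial\rnm$, which proves (ii).\hfill$\Box$

\end{document}
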